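# Convergence and Freezing Times of Asynchronous Opinion Dynamics in Social Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the asynchronous social Hegselmann-Krause model, $n$ agents are linked by a network with $m$ edges. In each step a random agent averages its opinion with those of its neighbors within distance $\varepsilon$. The best known bound on the expected time to reach a $\delta$-stable state is $O(nm^2(\varepsilon/\delta)^2)$, due to Berenbrink, Hoefer, Kaaser, Lenzner, Rau and Schmand.

We prove two stronger bounds, valid in every dimension. The first is $O((nm\,\varepsilon/\delta)^{3/2})$ for $\delta\ge\varepsilon/n$. For constant $\varepsilon/\delta$ it lowers the worst case from $n^5$ to $n^{9/2}$. The second is $O(n^2m^2\log^2 n+n^2m\log(\varepsilon/\delta))$ for every $\delta$. It follows from a fact that fails for synchronous updates: the influence network stops changing after polynomial expected time, whatever the initial opinions are. The second term of this bound is optimal, and the first is optimal up to polylogarithmic factors on sparse networks. On dense networks we prove a lower bound of $\Omega(n^5/\log^4 n)$ for $\delta\le\varepsilon/n^3$.

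## 1 Introduction

People revise their views by talking to their peers, and they listen mostly to peers who already think alike. Opinions therefore determine who influences whom, and influence in turn reshapes opinions. The model of Hegselmann and Krause [7] is a standard description of this feedback. Its stable states consist of clusters that no longer listen to each other. Such states are useful predictions only if they are reached in reasonable time.

We study *Hegselmann-Krause systems (HKSs)* on an arbitrary social network in which agents are activated one at a time at random. Berenbrink et al. [1] bounded their convergence time by $O(nm^2(\varepsilon/\delta)^2)$, and showed that their estimate for the one-step drop of the standard potential is tight. They also proved a lower bound of $\Omega(n^4)$ and asked whether $\Omega(n^5)$ steps can be necessary.

We improve the dependence on both the network size and the precision. The answer to their question turns out to depend on $\delta$. It is negative for constant $\varepsilon/\delta$, and positive up to logarithmic factors for polynomially small $\delta/\varepsilon$.

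### 1.1 Related Work

**Synchronous HKSs.** On the complete network the process terminates within $O(n^3)$ rounds in one dimension [2] and within $O(n^4)$ rounds in any dimension [9]. It can need $\Omega(n^2)$ rounds [2, 11]. On arbitrary networks, Bhattacharyya and Shiragur [3] bound the time to a $\delta$-stable state by $O(n^5(\varepsilon/\delta)^2)$ rounds. The last change of the influence network, however, can be delayed arbitrarily, already with four agents [3, 10].

**Asynchronous HKSs.** Etesami and Başar [6] proved a bound of $O(n^9(\varepsilon/\delta)^2)$ for the complete network. Berenbrink et al. [1] improved this to $O(n^5+n^3(\varepsilon/\delta)^2)$ and obtained the general bounds quoted above. To our knowledge these are the best bounds to date; see also the discussion in [8], which treats ordinal aggregation rules.

**Averaging on a Fixed Network.** Elboim, Peres and Peretz [5] analyze asynchronous DeGroot dynamics, in which the neighborhoods never change. In our time scale they obtain approximate consensus within $O(n^2m\log(\varepsilon/\delta))$ steps.

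We use several ideas from these works. The potential $\Phi$ below appears in [1, 3, 6]. Comparing its drop with the energy of the active edges is due to Martinsson [9]. Projecting to a line and summing movements across a cut is taken from [1], as is the dumbbell shape of slow instances (see also [11]). From [5] we take the degree-weighted martingale and the idea of bounding its variance by the dissipated energy.

### 1.2 Model and Notation

An HKS consists of a *social network* $G=(V,E)$ with $n$ nodes and $m$ edges, a confidence bound $\varepsilon>0$, and opinions $x_v\in\mathbb R^d$. We assume that $G$ has no isolated nodes, so $n\le 2m$. An edge $\{u,v\}$ has *length* $\|x_u-x_v\|$ and is *active* if its length is at most $\varepsilon$. The active edges form the *influence network*. Let $N(v)$ consist of $v$ and its neighbors in the influence network, and put
$$k_v=|N(v)|,\qquad F_v=\sum_{u\in N(v)}(x_u-x_v),\qquad \mu_v=F_v/k_v .$$
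In each step a uniformly random agent $v$ is activated and moves to $x_v+\mu_v$.

Let $0<\delta<\varepsilon$. A state is *$\delta$-stable* if all active edges have length at most $\delta$. The *convergence time* is the first time at which this holds. The *freezing time* is the last time at which the influence network changes. We use the *potential*, the *energy* and the *dissipation*,
$$\Phi=\sum_{\{u,v\}\in E}\min\{\|x_u-x_v\|^2,\varepsilon^2\},\qquad A=\sum_{\{u,v\}\text{ active}}\|x_u-x_v\|^2,\qquad R=\sum_v k_v\|\mu_v\|^2 .$$
We write $\Phi_0\le m\varepsilon^2$ for the initial potential and $D_v$ for the drop of $\Phi$ if $v$ is activated.

The *linear process* on a subgraph $H$ of $G$ uses the neighborhoods of $H$ in every step, regardless of edge lengths. For this process, $k_v,F_v,\mu_v,A,R$ refer to $H$.

In all proofs we scale to $\varepsilon=1$ and put $\tau=4n^2m$. We write $k(S)=\sum_{v\in S}k_v$, and likewise for other weights. Note that $k(V)\le n+2m\le4m$.

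### 1.3 Our Contribution

Our first result bounds all unstable steps, including those after the first visit to a stable state.

**Theorem 1.** *Let $\varepsilon/n\le\delta<\varepsilon$. In any $d$-dimensional HKS, the expected total number of steps whose state is not $\delta$-stable is*
$$O\Big(nm\sqrt{n\Phi_0\,\varepsilon/\delta^3}\Big)\le O\big((nm\,\varepsilon/\delta)^{3/2}\big).$$

The right-hand side improves the bound $O(nm^2(\varepsilon/\delta)^2)$ by a factor of $\sqrt{(m/n)(\varepsilon/\delta)}$. It rules out $\Omega(n^5)$ steps whenever $\varepsilon/\delta=o(n^{1/3})$. For the dumbbell of [1], where $\Phi_0=\Theta(n\varepsilon^2)$, and constant $\varepsilon/\delta$, the left-hand side gives the tight value $O(n^4)$.

Our second result removes the polynomial dependence on $\varepsilon/\delta$.

**Theorem 2.** *In any $d$-dimensional HKS, the expected freezing time is $O(n^2m^2\log^2n)$. For every $\delta<\varepsilon$, after an expected number of*
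$$O\big(n^2m^2\log^2n+n^2m\log(\varepsilon/\delta)\big)$$
*steps the influence network is frozen and each of its components has Euclidean diameter at most $\delta$. All later states are $\delta$-stable.*

The states reached here are $\delta$-equilibria in the stronger sense of [6], and every agent is within $\delta$ of its limit. For the complete network we obtain a further improvement.

**Theorem 3.** *If $G=K_n$, the expected convergence time is $O(n^{9/2}+n^3\log(\varepsilon/\delta))$.*

One might hope that an HKS is never slower than averaging on a fixed network, that is, that $O(n^2m\log(\varepsilon/\delta))$ steps always suffice. Part (b) of the next theorem disproves this.

**Theorem 4.** *There is a constant $C$ such that for all large $\ell$ and all $C\log^2\ell\le\kappa\le\ell$ there are HKSs with $n=\Theta(\ell)$ agents and $m=\Theta(\kappa n)$ edges whose expected convergence times, for all $\delta\le\varepsilon/n^3$, are respectively*

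*(a) $\Omega\big(n^2m\cdot\min\{\log(\varepsilon/\delta),\,nm\}\big)$, in dimension one;*

*(b) $\Omega(n^3m/\log^4n)$, in dimension $O(n)$. The same bound holds for the expected freezing time.*

Thus Theorem 2 is tight up to a constant factor when $m\log^2n\le\log(\varepsilon/\delta)\le nm$. For $m=n\operatorname{polylog}n$ it is tight up to polylogarithmic factors already when $\delta\le\varepsilon/n^3$. For $m=\Theta(n^2)$ the bounds compare as follows; we do not close the gaps in the first two rows.

| Precision | Upper bound of [1] | New upper bound | Lower bound |
|---|---|---|---|
| $\varepsilon/\delta>2$ constant | $n^5$ | $n^{9/2}$ | $n^4$ [1] |
| $\varepsilon/\delta=n^3$ | $n^{11}$ | $n^6\log^2n$ | $n^5/\log^4n$ |
| $\log(\varepsilon/\delta)=n^3$ | exponential | $n^4\log(\varepsilon/\delta)$ | $n^4\log(\varepsilon/\delta)$ |

## 2 Social Hegselmann-Krause Systems

We first collect standard facts (cf. [1, 5, 9]). We then prove Theorem 1 in Section 2.1 and Theorem 2 in Section 2.2.

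**Lemma 5.**

*(a) In a linear process, activating $v$ lowers $A$ by exactly $(k_v+1)\|\mu_v\|^2$ and divides $F_v$ by $k_v$. In an HKS, $D_v\ge(k_v+1)\|\mu_v\|^2$.*

*(b) A component $P$ with energy $A_P$ and dissipation $R_P$ has Euclidean diameter at most $\sqrt{nA_P}$, and $A_P\le4nmR_P$.*

*(c) In a linear process, $\mathbb E[A_t]\le e^{-t/\tau}A_0$, and $\sum_{v\in P}k_vx_v$ is a martingale for each component $P$.*

*Proof.* (a) The squared lengths of the edges from $v$ to $N(v)$ drop in total by $2\langle F_v,\mu_v\rangle-(k_v-1)\|\mu_v\|^2=(k_v+1)\|\mu_v\|^2$. The new value of $F_v$ is $F_v-(k_v-1)\mu_v=F_v/k_v$. In an HKS, truncation at $1$ can only add to the drop, and the terms of inactive edges cannot grow.

(b) The diameter bound is Cauchy-Schwarz along a path. We have $\sum_{v\in P}F_v=0$, and for any $p\in P$,
$$A_P=-\sum_{v\in P}\langle F_v,x_v-x_p\rangle\le\sqrt{nA_P}\sum_{v\in P}\|F_v\|\le\sqrt{nA_P}\sqrt{4mR_P}.$$

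(c) The expected drop of $A$ is at least $R/n\ge A/\tau$. Activating $v\in P$ changes $\sum_{u\in P} k_ux_u$ by $F_v$, and these changes sum to zero. ∎

We repeatedly use a consequence of Markov's inequality. If $Z_t\geq0$ and $\mathbb E[Z_t]\le e^{-t/\tau}$, then $Z_t\le\eta<1$ holds after $O(\tau(1+\log(1/\eta)))$ steps in expectation.

### 2.1 A Second Potential

The potential $\Phi$ drops slowly when the tension of a long edge is spread over many agents of high degree. In that case a large mass is being pulled together, so we measure progress by a weighted sum of all pairwise distances. Degrees are the natural weights, but they jump when edges switch. We therefore use a continuous version of the degree. The proof has two steps: Lemma 6 controls the change of the new potential, and Lemma 7 shows that one of the two potentials drops quickly.

We may assume that all opinions lie in the ball of radius $n$ around the origin. Indeed, if a set of agents has diameter more than $n$, its projection onto a diametral line has a gap longer than $1$. The two sides of this gap never interact, so we can delete the edges between them and recurse. Finally we translate the resulting groups. This does not affect the dynamics and does not increase $\Phi$ or the number of edges.

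Define
$$e_v=\sum_{u\in N(v)}\|x_u-x_v\|^2,\qquad w_v=k_v-e_v=1+\sum_{\{u,v\}\in E}\big(1-\min\{\|x_u-x_v\|^2,1\}\big).$$
Then $1\le w_v\le k_v$ and $\sum_ve_v=2A$. The total weight $W=w(V)$ satisfies $n\le W\le4m$.

Let $h(s)=s^2/(2\delta)$ for $|s|\le\delta$, and $h(s)=|s|-\delta/2$ otherwise. With a standard Gaussian vector $\theta\in\mathbb R^d$, put
$$f_0(z)=\mathbb E\,h(\langle\theta,z\rangle),\qquad f(z)=f_0(z)+\|z\|^2/n,\qquad \Psi=\sum_{u,v\in V}w_uw_vf(x_u-x_v).$$
The function $f$ is even and $f(0)=0$. Since $\nabla f_0(z)=\mathbb E[\theta\,h'(\langle\theta,z\rangle)]$, we have $\|\nabla f_0\|\le1$, and $\nabla f_0$ is $(1/\delta)$-Lipschitz. As $\delta\ge1/n$, on the ball of radius $2n$ we get
$$0\le f\le6n,\qquad\|\nabla f\|\le5,\qquad\nabla f\text{ is }2n\text{-Lipschitz}.$$
In particular $0\le\Psi\le96nm^2$. Let $\Delta_v\Psi$ be the change of $\Psi$ if $v$ is activated, and let
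$$\Gamma=-\sum_{u,v}w_u\langle F_v,\nabla f_0(x_v-x_u)\rangle .$$

**Lemma 6.** *There is an absolute constant $C_0$ such that in every state*
$$\sum_v\Delta_v\Psi\le-2\Gamma-2A+C_0\,nm\sum_vD_v .$$

*Proof.* Fix $v$, write $\mu=\mu_v$, and note that $\|\mu\|\le1$. Let $x'$ be the new opinions and let $g(y)=\sum_uw_uf(y-x_u)$.

First we move $v$ and keep the old weights. This changes $\Psi$ by at most $2w_v\langle\mu,\nabla g(x_v)\rangle+2nWw_v\|\mu\|^2$. Since $w_v\mu=F_v-e_v\mu$ and $\|\nabla g\|\le5W$, this is at most
$$2\langle F_v,\nabla g(x_v)\rangle+10We_v\|\mu\|+2nWD_v. \tag{1}$$

Next we update the weights. Let $a_u$ be the change of $w_u$, so that $a_v=\sum_{u\ne v}a_u=D_v$. With $\tilde g(y)=\sum_uw_uf(y-x'_u)$, the resulting change of $\Psi$ is
$$4D_v\,\tilde g(x'_v)+2\sum_{u\ne v}a_u\big(\tilde g(x_u)-\tilde g(x'_v)\big)+\sum_{u,u'}a_ua_{u'}f(x'_u-x'_{u'}). \tag{2}$$
The first term is at most $24nWD_v$.

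For $u\in N(v)\setminus\{v\}$ put $l_u=\|x_u-x_v\|\le1$. Then $|a_u|\le(2l_u+\|\mu\|)\|\mu\|$, and hence
$$|a_u|\,\|x_u-x'_v\|\le2\|\mu\|(l_u+\|\mu\|)^2\le4\|\mu\|l_u^2+4\|\mu\|^2 .$$
By the proof of Lemma 5(a), these $a_u$ have a nonnegative sum. The values $a_u$ with $u\notin N(v)$ are nonnegative, so they sum to at most $D_v$. They vanish unless $\|x_u-x'_v\|\le1$. As $\tilde g$ is $5W$-Lipschitz, the second term of (2) is at most $10W(4e_v\|\mu\|+5D_v)$.

All agents with $a_u\neq0$ lie within distance $2$ of $x_v'$, so $f=O(1)$ in the third term of (2). Moreover $\sum_u|a_u|\le3k_v\|\mu\|+2D_v$ and $k_v,D_v\le n$. Hence the third term is $O(nD_v)$.

Adding (1) and (2) gives
$$\Delta_v\Psi\le2\langle F_v,\nabla g(x_v)\rangle+50We_v\|\mu\|+O(nW)D_v .$$
By the AM-GM inequality and $e_v\le k_v$, we have $50We_v\|\mu\|\le(W/n)e_v+625\,nWD_v$. Finally, $\sum_vF_v=0$ and $\sum_v\langle F_v,x_v\rangle=-A$ give
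$$\sum_v\langle F_v,\nabla g(x_v)\rangle=-\Gamma-2WA/n .$$
Summing over $v$ and using $n\le W\le4m$ proves the lemma. ∎

**Lemma 7.** *Every state has $\Gamma\ge0$. If the state is not $\delta$-stable, then for every $K>0$,*
$$\Gamma+A+KR\ge\tfrac15\sqrt{K\delta^3}.$$

*Proof.* Fix $\theta$ and let $y_v=\langle\theta,x_v\rangle$ and $\varphi_v=\langle\theta,F_v\rangle$. Define the flux
$$J(s)=\sum_{v:\,y_v\le s}\varphi_v=\sum_{\substack{\{u,v\}\text{ active}\\ y_u\le s<y_v}}(y_v-y_u)\ \ge0 .$$
Grouping terms by edges gives
$$Q(y):=-\sum_v\varphi_v\,h'(y_v-y)=\sum_{\{u,v\}\text{ active}}(y_u-y_v)\big(h'(y_u-y)-h'(y_v-y)\big)=\frac1\delta\int_{y-\delta}^{y+\delta}J(s)\,ds .$$
Put $\Gamma_\theta=\sum_uw_uQ(y_u)\ge0$ and $R_\theta=\sum_v\varphi_v^2/k_v$. Then $\mathbb E\,\Gamma_\theta=\Gamma$ and $\mathbb E\,R_\theta=R$. In particular $\Gamma\ge0$.

Now suppose that some active edge is longer than $\delta$. With probability more than $0.31$, its projection is an interval $[a,b]$ of length at least $\delta$. In this case $J\ge\delta$ on $[a,b)$. Let $c$ be the smallest $s\ge b$ with $J(s)<\delta/2$, and let $S=\{v:b\le y_v\le c\}$.

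We have $\sum_{v\in S}\varphi_v=J(c)-J(b-)\le-\delta/2$. Cauchy-Schwarz therefore gives $k(S)R_\theta\ge\delta^2/4$. For $u\in S$ we have $J\ge\delta/2$ on $[y_u-\delta,y_u)$, so $Q(y_u)\ge\delta/2$. Since $w(S)\ge k(S)-2A$,
$$\Gamma_\theta+A\ge\frac\delta2\,k(S)\ge\frac{\delta^3}{8R_\theta}.$$
Hence $\Gamma_\theta+A+KR_\theta\ge\sqrt{K\delta^3/2}$ with probability more than $0.31$. Taking expectations finishes the proof. ∎

*Proof of Theorem 1.* We may assume $\Phi_0>0$. Let $K=nm^2/\Phi_0\ge nm$, and consider
$$\Theta=\Psi+(K+C_0nm)\Phi .$$
This quantity is nonnegative and initially $O(nm^2)$. By Lemma 6 and $\sum_vD_v\ge R$, its expected drop in one step is at least $(\Gamma+A+KR)/n$. By Lemma 7 this is always nonnegative, and it is at least $\sqrt{K\delta^3}/(5n)$ in unstable states. Summing over all steps, the expected number of unstable steps is
$$O\Big(\frac{n^2m^2}{\sqrt{K\delta^3}}\Big)=O\Big(nm\sqrt{n\Phi_0/\delta^3}\Big).\qquad∎$$

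### 2.2 Freezing of the Influence Network

A late change of the influence network requires two components whose limits are at distance almost exactly $1$. We show that random activations make this unlikely at every scale. Lemma 8 finds three nearby activation sequences, at least one of which avoids the coincidence. Lemma 9 turns this into a constant probability.

Consider the linear process on a fixed graph $H$, and two distinct components $P,Q$ of $H$. The sets
$$\mathcal C_t=\operatorname{conv}\{x_v(t):v\in P\}-\operatorname{conv}\{x_v(t):v\in Q\}$$
shrink over time. We call the pair $(P,Q)$ *decided* at time $t$ if $\mathcal C_t$ is contained in the closed unit ball or is disjoint from it.

Let $\omega$ be a uniformly random infinite activation sequence. By Lemma 5, each component almost surely converges to a consensus. For $v\in P$, let $\pi(v,\omega)$ be the coefficient of the initial opinion of $v$ in the limit of $P$, and put
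$$\hat\pi(v,\omega)=\pi(v,\omega)\,k(P)/k_v .$$
Use the same notation for $v\in Q$. Then $0\le\hat\pi\le4m$, and $\mathbb E\,\hat\pi=1$ by Lemma 5(c).

Let $\gamma$ be a large absolute constant. Call $\omega$ *mixing* if its first $t_*$ steps shrink the diameter of every component by a factor of at least $n^{\gamma}$, for all initial opinions. For a suitable $t_*=O(\tau\log n)$, this fails with probability at most $1/(16m)$. To see this, start from the standard basis vectors of $\mathbb R^n$. The opinions at time $t$ are then the rows of the product of the update matrices. Two rows in the same component have $\ell_1$-distance at most $n\sqrt{A_t}$, and $\mathbb E A_t\le2me^{-t/\tau}$.

Call $\omega$ *good for $v$* if it is mixing and $\hat\pi(v,\omega)\ge1/4$. Then
$$\mathbb E\big[\hat\pi(v,\omega)\,\mathbf 1\{\omega\text{ is good for }v\}\big]\ge1-\tfrac14-\tfrac14=\tfrac12. \tag{3}$$

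**Lemma 8.** *For every state there is an agent $v\in P\cup Q$ with the following property. If $\omega$ is good for $v$, then at least one of the sequences $\omega$, $v\omega$, $vv\omega$ decides $(P,Q)$ within $t_*+2$ steps.*

*Proof.* Fix $z\in\mathcal C_0$, and let $v$ attain the maximum in
$$r=\max_{u\in P\cup Q}\max\{|\langle z,\mu_u\rangle|,\ \|\mu_u\|^2\}.$$
By symmetry assume $v\in P$, and write $\mu=\mu_v$. Let $B=4n^3$. By Lemma 5(b), a component has diameter at most $4nm\le B/2$ times its largest movement. We apply this to the opinions $x_u$ and to the scalars $\langle z,x_u\rangle$. It follows that on each of $P$ and $Q$ the opinions have diameter at most $B\sqrt r/2$, and the scalars have diameter at most $Br/2$. If $r=0$, then $\mathcal C_0$ is a point and the pair is decided. So let $r>0$.

Let $X\in\mathcal C_0$ be the difference of the limits of $P$ and $Q$ under $\omega$, and let $\pi=\pi(v,\omega)\ge1/(16m)$. By Lemma 5(a), the corresponding difference under $v^j\omega$ is $X+c_j\pi\mu$, where
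$$c_0=0,\qquad c_1=1,\qquad c_2=1+1/k_v .$$

We claim that $\max\{|\langle X,\mu\rangle|,\|\mu\|^2\}\ge r/(4B^2)$. Indeed, if $\|\mu\|^2<r/(4B^2)$, then $|\langle z,\mu\rangle|=r$, whereas $|\langle X-z,\mu\rangle|\le B\sqrt r\,\|\mu\|\le r/2$.

Thus the quadratic polynomial $p(c)=\|X+c\pi\mu\|^2-1$ has a coefficient of absolute value at least $rn^{-O(1)}$. The points $c_j$ lie in $[0,2]$ and are at least $1/n$ apart. By Lagrange interpolation, $|p(c_j)|\ge rn^{-O(1)}$ for some $j$, with an exponent independent of $\gamma$.

Run $v^j\omega$ for $j+t_*$ steps. Since $\omega$ is mixing, any two points $y,y'\in\mathcal C_{j+t_*}$ satisfy
$$\big|\|y\|^2-\|y'\|^2\big|\le2|\langle y-y',z\rangle|+\|y-y'\|\,\|y+y'-2z\|\le4B^2n^{-\gamma}r .$$
For large $\gamma$ this is less than $|p(c_j)|$. The set $\mathcal C_{j+t_*}$ contains $X+c_j\pi\mu$, so $\|y\|^2-1$ has constant sign on it. ∎

**Lemma 9.** *From any state, $(P,Q)$ is decided within $2n^3+t_*=O(\tau\log n)$ steps with probability at least $1/576$.*

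*Proof.* Let $\mathcal D$ be this event and let $L=n^3$. Below, $t$ ranges over $0,2,\dots,2L-2$. Let $v_t$ be the agent that Lemma 8 assigns to the state at time $t$, and let $\omega^{(s)}$ be the sequence of activations after step $s$. For $j\in\{0,1,2\}$ put
$$\xi_{t,j}=n^j\,\mathbf 1\{\text{steps }t+1,\dots,t+j\text{ all activate }v_t\},\qquad Z_j=\sum_t\xi_{t,j}\,\hat\pi(v_t,\omega^{(t+j)}).$$
Given the first $t$ steps, weighting by $\xi_{t,j}$ amounts to continuing with $v_t^j\omega$ for a fresh random $\omega$. So Lemma 8 and (3) yield
$$\sum_{j=0}^2\mathbb E[Z_j\mathbf 1_{\mathcal D}]\ge L/2 .$$
By Cauchy-Schwarz, it suffices to show $\|Z_j\|_2\le4L$ for each $j$.

Fix $j$ and drop it from $\xi_{t,j}$. Consider auxiliary scalar opinions $y$ that start at $0$ and follow the linear process with the same activations. Immediately after step $t+j$, add $\xi_t/k_{v_t}$ to $y_{v_t}$. By linearity, $\sum_uk_uy_u$ converges to $Z_j$. Therefore $Z_j=\sum_t\xi_t+M_\infty$, where $M$ is the martingale that changes by $F_u(y)$ when $u$ is activated.

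Let $\Lambda<\infty$ be the expected total energy of $y$ removed by activations. It equals the expected total energy change caused by the additions. By Lemma 5(a), $\mathbb E M_\infty^2\le n\Lambda$.

Adding $a$ to $y_v$ changes the energy by
$$-2aF_v^{\rm before}+(k_v-1)a^2=-2aF_v^{\rm after}-(k_v-1)a^2 .$$
Write $k=k_{v_t}$, and let $F$ be the value of $F_{v_t}(y)$ at the start of step $t+1$. If $j=0$, then $F=F^{\rm after}_{v_t}$. If $j\ge1$ and $\xi_t\ne0$, then $F_{v_t}^{\rm before}=F/k^j$. In both cases the addition raises the energy by at most $2\xi_t|F|/k+\xi_t^2$.

Given the first $t$ steps, $\xi_t$ has mean $1$ and second moment at most $n^2$. So the expected increase is at most
$$2|F|/k+n^2\le F^2/(2nk)+2n+n^2 .$$
On the other hand, step $t+1$ removes energy at least $F^2/(nk)$ in expectation. Hence $\Lambda\le\Lambda/2+L(2n+n^2)$, which gives $\Lambda\le4Ln^2$ and $\|M_\infty\|_2\le2L$. Also $\|\sum_t\xi_t\|_2^2\le L^2+Ln^2\le2L^2$. Together these give $\|Z_j\|_2\le4L$. ∎

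We call $\lfloor\Phi\rfloor$ the *level* of a state and $\rho=\Phi-\lfloor\Phi\rfloor$ its *excess*. Since $\Phi-A$ is the number of inactive edges, we have $A\ge\rho$, and either $A=\rho$ or $A\ge1$. On level $i$, the expected drop of $\max\{\Phi-i,0\}$ in one step is
$$\frac1n\sum_v\min\{D_v,\rho\}\ge\frac1n\min\{R,\rho\}. \tag{4}$$

*Proof of Theorem 2.* Let $\eta=1/(2\tau)$, and call a state *calm* if $A\le\eta$. In a calm state every component of the influence network has diameter less than $1$. Hence inactive edges join distinct components, and the next change of the network can only activate edges.

Call a calm state *final* if, for every two components joined by an edge of $G$, the set $\mathcal C$ is disjoint from the unit ball. The convex hulls of the components only shrink, so the network never changes after a final state.

The level never increases and takes at most $m+1$ values. We show that, from any state, the level drops or a final state is reached within $O(\tau\log^2n)$ expected steps.

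By Lemma 5(b), the right-hand side of (4) is at least $\rho/\tau$. So after $O(\tau\log n)$ expected steps the level has dropped or $\rho\le\eta$. From then on, every state on this level is either calm or *busy*, meaning $A\ge1$.

*Calm states.* Until the network changes, the HKS agrees with the linear process on the current network. There are at most $m$ pairs of components joined by an edge. By repeated use of Lemma 9 and a union bound, the linear process decides all of them within $O(\tau\log^2n)$ expected steps. If one of the sets $\mathcal C$ then lies in the unit ball, the network has changed by that time. So within this expected time the state becomes final or the network changes. A change reduces the number of inactive edges, so it leads to a busy state or to a lower level.

*Busy states.* Some agent has $D_v\ge R/n\ge1/\tau>\rho$. So the level drops with probability at least $1/n$ in each step. The longest active edge has squared length at least $1/m>\eta$. The next state can therefore be calm on the same level only if one of the two endpoints of this edge is activated, which has probability $2/n$. Hence a busy period lasts at most $n$ steps in expectation, and it ends with a drop of the level with probability at least $1/3$.

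The expected number of calm and busy periods on a level is thus $O(1)$. It follows that a final state is reached within $O(m\tau\log^2n)$ expected steps.

From then on the process is linear, and $A\le\eta<1/n$. By Lemma 5(c), we have $A\le\delta^2/n$ after $O(\tau(1+\log(1/\delta)))$ further steps in expectation. By Lemma 5(b), all components then have diameter at most $\delta$, and this persists. ∎

## 3 The Complete Network

As in [1], we treat the steps with a long active edge separately from the others.

*Proof of Theorem 3.* By Theorem 1, the expected total number of steps with an active edge longer than $1/2$ is $O(n^{9/2})$. Call the remaining steps that are not $\delta$-stable *short*.

In a short step, two active edges $\{u,v\}$ and $\{v,u'\}$ force $\{u,u'\}$ to be active. So all components are cliques. On a clique with $k$ agents and mean opinion $\bar x$, both the dissipation and the energy equal $k\sum_v\|x_v-\bar x\|^2$. Hence $R=A\ge\rho$.

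Fix a level $i$. By (4), each short step multiplies $\max\{\Phi-i,0\}$ by at most $1-1/n$ in expectation, and no step increases it. After $O(n\log(n/\delta))$ short steps in expectation, the level has therefore dropped or $\rho<\delta^2/n$. In the latter case, every further short step on this level has an agent with $D_v\ge A/n>\rho$. It thus lowers the level with probability at least $1/n$.

Summing over the $O(n^2)$ levels gives $O(n^3\log(n/\delta))$ short steps in expectation. ∎

## 4 Lower Bounds

Both constructions use the following *dumbbell*. Take two copies of the complete bipartite graph with $\kappa$ *hubs* and $\ell$ *followers*. Choose one hub in each copy as its *port*, and join the two ports by a path with $\ell$ edges. This graph has $\Theta(\ell)$ nodes and $\Theta(\kappa\ell)$ edges.

### 4.1 One Slow Relaxation

*Proof of Theorem 4(a).* We use the dumbbell with scalar opinions whose range is exactly $1$. All edges stay active, so the process is linear. Let $0=\lambda_1<\lambda_2\le\lambda_3\le\cdots$ be the eigenvalues of the quadratic form $A$ with respect to the norm $\sum_vk_vx_v^2$, and put $\lambda=\lambda_2$.

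The vector that equals $-1$ and $1$ on the two copies and is linear along the path shows that $\lambda\le1/(\kappa\ell^2)$. If $x$ vanishes at both ports, then $x_v^2\le2A$ in the copies and $x_v^2\le\ell A$ on the path. Hence $\sum_vk_vx_v^2=O(\ell^2)A$ for such $x$. The Courant-Fischer theorem gives $\lambda_3=\Omega(1/\ell^2)$, so $\lambda_3\ge4\lambda$ for large $\kappa$.

Let $\phi$ be a unit eigenvector for $\lambda$, and start from a multiple of $\phi$. Put $Y=\sum_vk_v\phi_vx_v$ and $a=1-\lambda/n$. Expanding in eigenvectors gives
$$A\ge\lambda Y^2,\qquad R\ge4\lambda(A-\lambda Y^2).$$
Activating $v$ changes $Y$ by $\phi_vF_v$, and $k_v\phi_v^2\le1$. So the next value $Y'$ has mean $aY$ and variance at most $R/n$. The next energy satisfies $\mathbb E A'\le A-R/n$. Therefore
$$\mathbb E[Y'^2+2A']\le a^2Y^2+2A-R/n\le(a^2+4\lambda^2/n)(Y^2+2A).$$
It follows that the martingale $M_t=a^{-t}Y_t$ satisfies
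$$\mathbb EM_t^2\le(1+5\lambda^2/n)^t(1+2\lambda)M_0^2\le\tfrac98M_0^2\qquad\text{for }t\le n/(100\lambda^2).$$
By Kolmogorov's maximal inequality, with probability at least $1/2$ we have $|M_t|\ge|M_0|/2$ for all these $t$. On this event,
$$A_t\ge a^{2t}A_0/4\ge e^{-4\lambda t/n}/(4n).$$
A $\delta$-stable state has $A\le m\delta^2\le\delta/(2n)$. So the convergence time is
$$\Omega\big(\min\{(n/\lambda)\log(1/\delta),\ n/\lambda^2\}\big)$$
with probability at least $1/2$. Since $1/\lambda=\Omega(nm)$, the claim follows. ∎

### 4.2 Restarting the Relaxation

We now attach groups of leaves just out of range of the dumbbell. When a group comes into range, it pulls one end of the dumbbell slightly. This displacement reaches the other end only after $\Omega(n^2m)$ steps, and there it brings the next group into range. Each group pulls in a new direction, so random errors do not accumulate. We show in three steps that the pulls are concentrated, that the chain does not stall, and that each link of the chain is slow.

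**The Instance.** Let $C_1$ be a large constant, and put
$$s=\lceil C_1\ln^2\ell\rceil<\kappa,\qquad q=\lfloor\ell/s^2\rfloor,\qquad\vartheta=\frac{s}{100\kappa\ell}.$$
In each copy choose $s$ hubs other than the port as *sensors*. Add groups $Z_1,\dots,Z_q$ of $s$ *leaves* each. Join $Z_i$ by a perfect matching to the sensors of the left copy if $i$ is odd, and to those of the right copy if $i$ is even.

The dumbbell starts at the origin of $\mathbb R^{q+1}$, whose standard basis we denote by $\mathbf e_1,\dots,\mathbf e_{q+1}$. The leaves of $Z_i$ start at $y_i$, where
$$y_1=\tfrac12(\mathbf e_1+\mathbf e_2),\qquad y_i=\sqrt{\tfrac12+\vartheta}\;(\mathbf e_i+\mathbf e_{i+1})\quad(i\ge2).$$
Then $\langle y_i,y_{i+1}\rangle\in[1/3,2/3]$, and $\langle y_i,y_j\rangle=0$ for $|i-j|\ge2$.

For a leaf $z$ let $\zeta_z=2^{-r}$, where $r$ counts the activations of $z$ during which its edge was active. The leaf is *asleep* if $\zeta_z=1$, and *awake* otherwise. For $i\ge2$, the edge between a sleeping leaf of $Z_i$ and its sensor $u$ is active if and only if
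$$\langle x_u,y_i\rangle\ge\vartheta+\|x_u\|^2/2. \tag{5}$$

For each $i$ we define scalar opinions $\beta^i\geq 0$. They start at $0$ and follow the averaging rule on the current influence network, with one addition. Whenever a sensor $u$ is activated while its edge to $z\in Z_i$ is active, we add $\zeta_z/k_u$ to $\beta^i_u$. By induction,
$$x_v=\sum_j\beta^j_vy_j\quad\text{on the dumbbell},\qquad x_z=\zeta_zy_i+\sum_j\beta_z^jy_j\quad\text{for }z\in Z_i .$$
Let $J^i$ be the sum of the values $\zeta_z$ used in these additions so far, and let $N^i=\sum_vk_v\beta^i_v$.

Suppose that $J^i\le4s$ for all $i$. Then, inductively, every $\beta^i_v$ is at most $4s/\ell$, and so $\|\sum_j\beta^j_vy_j\|\le1/10$. Consequently the dumbbell edges, the edges of $Z_1$ and the edges of awake leaves are all active. Only edges of sleeping leaves can switch. Each switch from active to inactive comes with a contribution of $1$ to some $J^i$. So there are at most $9qs$ switches in total.

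**Lemma 10.** *With probability $1-o(1)$, the following hold for all $i$ at all times:*

*(i) $J^i\le3s$ and $|N^i-J^i|\le s/5$;*

*(ii) if all leaves of $Z_i$ are awake, then $J^i\ge s/2$.*

*Proof.* For $z\in Z_i$ with sensor $u$, consider the steps in which their edge is active and $u$ or $z$ is activated. Each such step is a fair coin toss between $u$ and $z$. The edges of $Z_i$ are disjoint, so we may sample independent infinite coin sequences for them in advance.

Let $g_{z,r}$ be the number of outcomes $u$ between the $r$-th and $(r+1)$-st outcome $z$. These are independent geometric variables of mean $1$. At all times $J^i\le\sum_z\sum_{r\ge0}2^{-r}g_{z,r}$. Once all of $Z_i$ is awake, $J^i\ge\sum_zg_{z,0}$. The two bounding sums have means $2s$ and $s$, and their terms have exponential tails. By Chernoff bounds, the claims on $J^i$ fail with probability $e^{-\Omega(s)}$.

Stop the process as soon as some $J^j$ exceeds $3s$. A switch changes $N^i$ by at most $4s/\ell$ and changes the energy of $\beta^i$ by at most $(4s/\ell)^2$. All switches together therefore change $N^i$ by at most $36$ and add energy at most $144s/\ell$.

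Activating $v$, with movement $\mu$ in $\beta^i$ and an addition $a\ge0$, changes the energy by
$$-(k_v+1)\mu^2-2a\mu+(k_v-1)a^2\le-k_v\mu^2+k_va^2 .$$
The terms $k_va^2$ sum to at most $J^i/\ell\le4s/\ell$. So the terms $k_v\mu^2$ sum to at most $148s/\ell$.

Apart from switches, $N^i-J^i$ is a martingale $M$ with increments $k_v\mu$. Since $k_v\le2\ell$, its squared increments sum to at most $300s$. Burkholder's inequality [4] states that a martingale starting at $0$ satisfies
$$\|M_t\|_p\le(p-1)\Big\|\Big(\sum_{r\le t}(M_r-M_{r-1})^2\Big)^{1/2}\Big\|_p\qquad(p\ge2).$$
We take $p=\lceil2\ln\ell\rceil$ and apply Doob's maximal inequality. For large $C_1$,
$$\Pr\Big[\sup_t|M_t|\ge s/6\Big]\le\big(6p\sqrt{300/s}\big)^p\le\ell^{-2}.$$
A union bound over the groups completes the proof. ∎

**Lemma 11.** *If (i) and (ii) hold and $\delta\le n^{-3}$, then no state with a sleeping leaf is $\delta$-stable.*

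*Proof.* Suppose that such a state is $\delta$-stable, and let $Z_i$ be the first group with a sleeping leaf. An active edge of a sleeping leaf would be longer than $1/2$. So all such edges are inactive, and in particular $i\ge2$.

The component $P$ of the dumbbell satisfies $4\kappa\ell\le k(P)\le5\kappa\ell$. Its $k$-weighted mean opinion is $\bar x=\sum_ja_jy_j$, where
$$a_j=\frac1{k(P)}\Big(N^j+2\sum_{z\in Z_j\text{ awake}}\zeta_z\Big).$$
By (i), $0\le a_j\le200\vartheta$ for all $j$. By (i) and (ii), $a_{i-1}\ge0.3s/(5\kappa\ell)=6\vartheta$. Hence
$$\langle\bar x,y_i\rangle\ge2\vartheta,\qquad\|\bar x\|^2=O(q\vartheta^2)=o(\vartheta).$$
By stability, every sensor is within $n\delta=o(\vartheta)$ of $\bar x$. So (5) holds for the sleeping leaf in $Z_i$, a contradiction. ∎

Let $t_i$ be the first time at which an edge of $Z_i$ is active, so that $t_1=0$. Let $\sigma$ be the first time at which (i) fails for some group, and put $T_0=\lfloor n\kappa\ell^2/1000\rfloor$.

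**Lemma 12.** *For $i<q$, we have $t_{i+1}\geq t_i$ and $\Pr[t_{i+1}\le t_i+T_0\text{ and }t_{i+1}<\sigma]\le1/2$.*

*Proof.* Write $\beta=\beta^i$. Call the copy matched to $Z_i$ *near* and the other copy *far*.

When a group of index larger than $i$ first has an active edge, we still have $\beta^j=0$ for all $j>i$. By (5), that group is $Z_{i+1}$, and some far sensor has $\beta_u\ge\vartheta$. Since $\beta=0$ up to time $t_i$, this happens after $t_i$.

Up to time $\sigma$, we have $\beta\le b:=4s/(\kappa\ell)$ on the near port, the path, the far copy and the far leaves. Indeed, no additions to $\beta$ occur on this set. Its only other neighbors are the $\ell$ near followers, which are adjacent to the near port. Their values sum to at most $N^i/\kappa\le\ell b$, so the bound is preserved by every activation.

Let $\chi$ equal $0$ on the near copy and its leaves, equal $1$ on the far copy and its leaves, and be linear along the path. Put $Y=\sum_v\chi_vk_v\beta_v\ge0$, so that $Y=0$ at time $t_i$. Additions do not affect $Y$. Averaging changes it in expectation by
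$$\frac1n\sum_v\chi_vF_v(\beta)=\frac{\beta_{\text{near port}}-\beta_{\text{far port}}}{n\ell}\le\frac b{n\ell}.$$
All switches together add at most $9qsb\le36/\kappa$.

Condition on the history up to a time $t_i<\sigma$. Stop at time $t_i+T_0$, at time $\sigma$, or when a far sensor first reaches $\beta_u\ge\vartheta$, whichever comes first. At the stopping time, $\mathbb EY\le4s/1000+36/\kappa$.

In the third case, the previous values of $u$ and of its leaves are below $\vartheta$. So the far followers have average value at least $\vartheta$, and $Y\ge\kappa\ell\vartheta=s/100$. By Markov's inequality, this case has probability at most $0.4+o(1)$. ∎

*Proof of Theorem 4(b).* On the event of Lemma 10 we have $\sigma=\infty$. On this event, Lemma 11 shows that the convergence time is at least $t_q$. The convergence time is almost surely finite by Theorem 2, so $t_q$ is finite as well, and the freezing time is also at least $t_q$.

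By Lemma 12, for each $i<q$ the event of Lemma 10 occurs together with $t_{i+1}-t_i>T_0$ with probability at least $1/2-o(1)$. Both expected times are therefore
$$\Omega(qT_0)=\Omega(n\kappa\ell^3/s^2)=\Omega(n^3m/\log^4n).\qquad∎$$

## 5 Conclusion

We improved the expected convergence time of asynchronous social HKSs from $O(nm^2(\varepsilon/\delta)^2)$ to $O((nm\,\varepsilon/\delta)^{3/2})$ for $\delta\ge\varepsilon/n$, and to $O(n^2m^2\log^2n+n^2m\log(\varepsilon/\delta))$ for all $\delta$. The coefficient $n^2m$ of the logarithm is optimal. For $m=n\operatorname{polylog}n$, the worst-case expected freezing time is $n^4$ up to polylogarithmic factors.

Two gaps remain on dense networks. For constant $\varepsilon/\delta$, the worst case lies between $n^4$ and $n^{9/2}$. The worst-case freezing time lies between $n^5$ and $n^6$, up to logarithmic factors. Our construction uses each leaf only once, so raising the second lower bound seems to require agents that restart the relaxation many times. It would also be interesting to know whether Theorem 4(b) holds in one dimension, and whether the potential $\Psi$ can improve the $O(n^4)$ bound for synchronous updates [9].
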